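# A short proof of the regularity of half-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Lio and Pigati proved that a weakly ½-harmonic map from the boundary of a compact surface into a closed $C^k$ submanifold, $k\ge2$, is of class $C^{k-1,\delta}$ for every $\delta<1$. We give a short proof of the full theorem using the Poisson kernel and classical facts about Fourier series. It needs no gauge or moving frame, and no Wente, Hardy-space or three-term commutator estimate. These are replaced by the fact that averaging and pointwise orthogonal projection are both contractions of $L^1$.

## 1. Introduction

Let $(S,g)$ be a compact smooth Riemannian surface with nonempty boundary, not necessarily orientable. Let $N\subset\mathbb R^m$ be a closed embedded $C^k$ submanifold, $k\ge2$, and let $\Pi$ be a $C^2$ retraction of a neighbourhood of $N$ onto $N$. For $v\in H^{1/2}(\partial S,\mathbb R^m)$ with harmonic extension $\tilde v$, set
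$$E(v)=\int_S|\nabla\tilde v|^2\,d\mathrm{vol}_g .$$
A map $u\in H^{1/2}(\partial S,N)$ is *½-harmonic* if
$$\frac{d}{ds}\Big|_{s=0}E(\Pi(u+s\phi))=0\qquad\text{for all }\phi\in C^\infty(\partial S,\mathbb R^m).$$

**Theorem** (Da Lio–Pigati [DP]). *Every ½-harmonic map $u\in H^{1/2}(\partial S,N)$ belongs to $C^{k-1,\delta}(\partial S,N)$ for every $0<\delta<1$. In particular, $u$ is smooth if $N$ is smooth.*

### Previous proofs

The equation is critical, and the main difficulty is Hölder continuity. For general targets there are three established routes.

1. **Three-term commutators.** Da Lio and Rivière treated maps from the line into spheres [DR1] and into general targets [DR2]. Their method combines Hardy-space commutator estimates with a nonlocal gauge that removes an antisymmetric potential. The proof in [DP] follows this route. It continues with localized Lorentz-space estimates, a Morrey iteration and a paraproduct bootstrap.

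2. **Fractional div–curl estimates.** Mazowiecka and Schikorra [MaS] gave a streamlined proof of Hölder continuity on the line. They construct a gauge by minimization, prove a fractional Coifman–Lions–Meyer–Semmes theorem, and iterate a Lorentz-space decay estimate. Schikorra [Schi] uses a nonlocal gauge for more general free boundary systems.

3. **Reflection.** Scheven [Sche] proved regularity for harmonic maps with free boundary by reflecting across the supporting manifold. Millot and Sire [MiS] applied this to ½-harmonic maps; see also Jost, Liu and Zhu [JLZ]. Reflection produces a critical interior system. That system is then treated with the gauge and compensation methods of Hélein [H] or Rivière [R].

For round spheres, conservation laws make a gauge unnecessary; see [DR1, MaS] and the recent work [KNS]. Likewise, the elementary arguments for second-order equations in [CWY, DF] require a spherical target or a bound on the divergence of the potential.

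### What is new

The theorem is that of [DP]; the contribution is the proof. To my knowledge it is the first for general targets that uses neither a gauge nor a compensated compactness theorem. It also needs no localization to small balls and no singular integral theory. Unlike several of the methods above, it does not address general systems with antisymmetric potentials.

The new step is Lemma 3. We smooth the normal derivative of $\tilde u$ at scale $t$ and take its component tangent to $N$. When $t$ is doubled, the $L^1$ norm of this component increases by at most a term *cubic* in the oscillation of $u$.

If $c_j$ is the $H^{1/2}$ norm of the $j$-th dyadic block of $u$, the result is an inequality of the type $c_j\lesssim\sum_{l>j}c_l^3$. This forces a square-summable sequence to decay geometrically. The quadratic growth of the equation alone would give $c_j\lesssim\sum_{l>j}c_l^2$, which allows $c_j\sim1/j$.

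Several supporting ideas are borrowed.

- The quadratic smallness of normal components (Lemma 2) is used in [DP, MaS], and [MaS] exploits that cubic errors are harmless.
- Lemma 3 is inspired by Kato's inequality and domination of semigroups [HSU].
- The sequence $d_j$ in Section 5 plays the role of a frequency envelope in the sense of Tao [T].
- The conformal collar of Section 3 is also used in [DP]. Identity (13) is a Fourier-series form of the commutator identity behind their bootstrap.

No result from these papers is assumed.

## 2. Notation and classical facts

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalized measure, norms $\|\cdot\|_p$ and duality pairing $\langle\cdot,\cdot\rangle$. Let $\Lambda$ be the Fourier multiplier $|n|$, and put $\delta_hv(x)=v(x-h)-v(x)$. By Parseval's identity,
$$\int_{\mathbb R}\|\delta_hv\|_2^2\,\frac{dh}{h^2}=2\pi\sum_n|n||\hat v(n)|^2. \tag{1}$$
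In particular, Lipschitz maps act on $H^{1/2}$, and $H^{1/2}\cap L^\infty$ is an algebra.

The Poisson kernel $K_t(h)=\frac1\pi\frac{t}{t^2+h^2}$ is an even probability density on $\mathbb R$. We write $K_tv=\int_{\mathbb R}K_t(h)v(\cdot-h)\,dh$. This operator is the Fourier multiplier $e^{-t|n|}$, so $K_{2t}=K_tK_t$. Direct differentiation gives
$$|\partial_tK_t(h)|,\ |\partial_hK_t(h)|\ \le\ K_t(h)/t\ \le\ h^{-2}. \tag{2}$$

For $j\ge0$, let $\Delta_j$ be the Fourier projection onto $I_j=\{n:2^j\le n<2^{j+1}\}$. For $s>0$, let $C^{s-}$ be the intersection of the Hölder spaces $C^{l,\delta}$ with $l+\delta<s$. The theorem asserts that $u\in C^{k-}$.

We use four textbook facts; see [DL] for the last three.

- **(F1)** (Sobolev embedding $H^{1/6}\subset L^3$.) If $\hat v(0)=0$, then $\|v\|_3^2\le C\sum|n|^{1/3}|\hat v(n)|^2$. By duality, $\|\Delta_jv\|_2\le C2^{j/6}\|v\|_{3/2}$ for every $v$.
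- **(F2)** (The $L^1$ norm of the Dirichlet kernel.) The projection onto at most $2^{j+1}$ consecutive frequencies has norm at most $C(j+1)$ on $L^p$, for $1\le p\le\infty$.
- **(F3)** (Nikolskii's inequality.) For $1\le p\le q\le\infty$, we have $\|\Delta_jv\|_q\le C2^{j(1/p-1/q)}\|\Delta_jv\|_p$.
- **(F4)** (The Jackson and Bernstein theorems, with (F2).) A real distribution $v$ belongs to $C^{s-}$ if and only if $\|\Delta_jv\|_\infty=O(2^{-\sigma j})$ for every $\sigma<s$.

From now on $u$ is ½-harmonic, modified on a null set so that all its values lie in $N$. Let $P(x)$ be the orthogonal projection onto $T_{u(x)}N$, and let $Q=I-P$. Then
$$|P(x)-P(y)|\le C|u(x)-u(y)|,\qquad |Q(x)(u(y)-u(x))|\le C|u(y)-u(x)|^2. \tag{3}$$
The first inequality holds because the tangent projection is a $C^{k-1}$ function on the compact manifold $N$. It shows that $P,Q\in H^{1/2}\cap L^\infty$. The second is Taylor's formula for $\Pi$, since $d\Pi(u(x))$ takes values in $T_{u(x)}N$.

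Constants $C$ may depend on $S$, $N$ and $u$, but never on a scale or a frequency.

## 3. The equation on the circle

**Lemma 1.** *Each component $\Gamma$ of $\partial S$ has a smooth parametrization by $\mathbb T$ with the following property. For some $r\in C^\infty(\mathbb T,\mathbb R^m)$, the distribution $f=\Lambda u+r\in H^{-1/2}$ satisfies*
$$\langle f,P\varphi\rangle=0\qquad\text{for all }\varphi\in C^\infty(\mathbb T,\mathbb R^m). \tag{4}$$

*Proof.* Take an annular collar of $\Gamma$ and orient it. Let $y$ be the harmonic function on the collar that equals $0$ on $\Gamma$ and a positive constant on the other boundary circle. By Hopf's lemma, the closed form $*dy$ restricts to a nowhere vanishing form on $\Gamma$. Choose the constant so that its period is $2\pi$, and let $x$ be a $\mathbb T$-valued primitive. Then $(x,y)$ is a conformal diffeomorphism from a neighbourhood of $\Gamma$ onto $\mathbb T\times[0,\varepsilon)$, for small $\varepsilon$.

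Harmonicity and the Dirichlet integral are conformally invariant. Thus $W(x,y)=\tilde u(x,y)-K_yu(x)$ is a harmonic $H^1$ function with zero trace on $\{y=0\}$. By odd reflection it is smooth up to $y=0$. Put $r=-\partial_yW(\cdot,0)$.

Let $E(\cdot,\cdot)$ be the bilinear form of $E$. If $\psi$ is supported on $\Gamma$, we may compute $E(u,\psi)$ with any $H^1$ extension of $\psi$, because $\tilde u$ is harmonic. Choose one supported in the coordinate neighbourhood. Green's formula gives
$$E(u,\psi)=2\pi\langle f,\psi\rangle$$
for smooth $\psi$, and by density for all $\psi\in H^{1/2}(\Gamma)$.

Now let $\phi$ be smooth and supported on $\Gamma$. Write
$$\Pi(u+s\phi)=u+s\psi_s,\qquad \psi_s=\int_0^1d\Pi(u+\tau s\phi)\phi\,d\tau .$$
As $s\to0$, the maps $\psi_s$ are bounded in $H^{1/2}$ and converge uniformly to $d\Pi(u)\phi$. Hence they converge weakly in $H^{1/2}$. Since
$$E(u+s\psi_s)=E(u)+2sE(u,\psi_s)+O(s^2),$$
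criticality gives $\langle f,d\Pi(u)\phi\rangle=0$.

Finally, take $\phi=K_t(P\varphi)$ and let $t\to0$. Then $d\Pi(u)\phi$ is bounded in $H^{1/2}$ and converges in $L^2$ to $d\Pi(u)P\varphi=P\varphi$. Weak convergence gives (4). ∎

We fix one component and work on $\mathbb T$ for the rest of the paper.

## 4. Normal and tangential components

For $t>0$, define
$$f_t=K_tf,\qquad \gamma_t(x)=\Big(t+\int_{\mathbb R}K_t(h)|\delta_hu(x)|^2\,dh\Big)^{1/2}.$$
The function $\gamma_t$ measures the oscillation of $u$ at scale $t$. The summand $t$ serves only to absorb $r$.

**Lemma 2.** *We have, pointwise,*
$$|Qf_t|+|K_tr|\le C\gamma_t^2/t. \tag{5}$$
*Moreover,*
$$f\in L^1,\qquad \lim_{t\to0}\|Pf_t\|_1=0, \tag{6}$$
*and*
$$\langle u',Q\varphi\rangle=0\qquad\text{for all }\varphi\in C^\infty(\mathbb T,\mathbb R^m). \tag{7}$$

*Proof.* The derivatives of the Poisson kernel have integral zero, so
$$K_t\Lambda u=-\int_{\mathbb R}\partial_tK_t(h)\,\delta_hu\,dh,\qquad K_tu'=\int_{\mathbb R}\partial_hK_t(h)\,\delta_hu\,dh. \tag{8}$$
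By (3), $|Q\,\delta_hu|\le C|\delta_hu|^2$. The first formula in (8) and the bound (2) therefore give $|QK_t\Lambda u|\le C\gamma_t^2/t$. Since $|K_tr|\le C$ and $\gamma_t^2/t\ge1$, we obtain (5).

By (2) and (1),
$$\gamma_t^2/t\le G:=1+\int_{\mathbb R}|\delta_hu|^2\,\frac{dh}{h^2},\qquad G\in L^1(\mathbb T).$$
As $t\to0$, we have $f_t\to f$ in $H^{-1/2}$. By (4) it follows that $Pf_t\to0$ and $Qf_t\to f$ as distributions. Thus (5) gives $|\langle f,\varphi\rangle|\le C\int G|\varphi|$ for all smooth $\varphi$, so $f\in L^1$. Consequently $f_t$ converges in $L^1$, and so does $Pf_t$. The limit of $Pf_t$ must be its distributional limit $0$. This proves (6).

The second formula in (8) gives
$$\|QK_tu'\|_1\le C\int_{\mathbb R}|\partial_hK_t(h)|\,\|\delta_hu\|_2^2\,dh .$$
For $h\ne0$ we have $\partial_hK_t(h)\to0$ as $t\to0$. The right side therefore tends to $0$ by (1), (2) and dominated convergence. Since $K_tu'\to u'$ in $H^{-1/2}$, this proves (7). ∎

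The next lemma is the key step. The coefficient of $\|Pf_t\|_1$ is exactly $1$, so the inequality can be summed over infinitely many scales.

**Lemma 3.** *For every $t>0$,*
$$\|Pf_{2t}\|_1\le\|Pf_t\|_1+\frac Ct\|\gamma_t\|_3^3. \tag{9}$$

*Proof.* We have $P(x)=P(x)P(y)+(P(x)-P(y))Q(y)$, and $P(x)$ is a contraction. By (3), every $\xi\in\mathbb R^m$ therefore satisfies
$$|P(x)\xi|\le|P(y)\xi|+C|u(x)-u(y)|\,|Q(y)\xi| .$$
Since $f_{2t}=K_tf_t$ and $K_t$ is an even probability density,
$$
\begin{aligned}
\|Pf_{2t}\|_1&\le\int_{\mathbb T}\int_{\mathbb R}K_t(h)\,|P(y-h)f_t(y)|\,dh\,dy\\
&\le\|Pf_t\|_1+C\int_{\mathbb T}|Q(y)f_t(y)|\int_{\mathbb R}K_t(h)|\delta_hu(y)|\,dh\,dy .
\end{aligned}
$$
The last inner integral is at most $\gamma_t(y)$ by Cauchy–Schwarz. Now apply (5). ∎

## 5. Hölder continuity

For $j\ge0$, put
$$c_j=\Big(\sum_{n\in I_j}n|\hat u(n)|^2\Big)^{1/2},\qquad d_j=2^{j/3}\|\gamma_{2^{-j}}\|_3 .$$
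Since $u\in H^{1/2}$, we have $\sum c_j^2<\infty$.

**Lemma 4.** *For all $j\ge0$,*
$$d_j^2\le C2^{-j/3}+C\sum_{l\ge0}2^{-|j-l|/3}c_l^2, \tag{10}$$
$$c_j\le Cd_j^2+C\sum_{l>j}d_l^3. \tag{11}$$

*Proof.* Let $t=2^{-j}$. Note that
$$\int_{\mathbb R} K_t(h)|e^{-inh}-1|^2\,dh=2(1-e^{-t|n|})\le2\min(1,t|n|).$$
Minkowski's inequality and (F1) give
$$\|\gamma_t\|_3^2=\|\gamma_t^2\|_{3/2}\le t+\int_{\mathbb R}K_t(h)\|\delta_hu\|_3^2\,dh\le t+C\sum_{n>0}n^{1/3}\min(1,tn)|\hat u(n)|^2 .$$
Here we used $|\hat u(-n)|=|\hat u(n)|$. Multiplying by $t^{-2/3}$ yields
$$d_j^2\le t^{1/3}+C\sum_{n>0}\min\big((tn)^{-2/3},(tn)^{1/3}\big)\,n|\hat u(n)|^2,$$
which implies (10).

Next, sum (9) over the scales $2^{-l}$ with $l>j$. By (6), this gives
$$\|Pf_t\|_1\le C\sum_{l>j}d_l^3 .$$
Write $K_t\Lambda u=Pf_t+b$, where $b=Qf_t-K_tr$. By (5),
$$\|b\|_{3/2}\le Ct^{-1}\|\gamma_t\|_3^2=C2^{j/3}d_j^2 .$$
On $I_j$ we have $e^{-tn}\ge e^{-2}$. Using the trivial bound $\|\Delta_jv\|_2\le2^{j/2}\|v\|_1$ for $Pf_t$, and (F1) for $b$, we obtain
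$$c_j\le e^2\,2^{-j/2}\|\Delta_jK_t\Lambda u\|_2\le C\|Pf_t\|_1+C2^{-j/3}\|b\|_{3/2}.$$
This proves (11). ∎

**Proposition 5.** *We have $c_j\le C2^{-j/8}$. Consequently $u\in C^{\frac18-}$.*

*Proof.* Summing (10) shows that $\sum d_j^2<\infty$. Hence
$$\varepsilon_j:=d_j+\sum_{l>j}d_l^2\longrightarrow0 .$$
For an integer $L\ge0$, set
$$w_j=2^{\min(j,L)/8},\qquad M_L=\sup_jw_jc_j<\infty .$$
Since $w_j^2\le2^{j/4}$ and $w_j^2\le2^{|j-l|/4}w_l^2$, inequality (10) gives
$$w_j^2d_j^2\le C+CM_L^2\sum_l2^{-|j-l|/12}.$$
Thus $w_jd_j\le C(1+M_L)$. The weights are nondecreasing, so (11) gives
$$w_jc_j\le C(w_jd_j)d_j+C\sum_{l>j}(w_ld_l)d_l^2\le C_0\,\varepsilon_j(1+M_L), \tag{12}$$
with $C_0$ independent of $j$ and $L$.

Choose $j_0$, independent of $L$, such that $C_0\varepsilon_j\le\frac12$ for $j>j_0$. By (12),
$$M_L\le\max_{j\le j_0}2^{j/8}c_j+\tfrac12(1+M_L).$$
So $M_L$ is bounded independently of $L$. Letting $L\to\infty$ gives $c_j\le C2^{-j/8}$.

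Finally, $\|\Delta_ju\|_\infty\le\sum_{n\in I_j}|\hat u(n)|\le c_j$ by Cauchy–Schwarz, and (F4) applies. ∎

## 6. Higher regularity

One linear estimate gives all the remaining regularity.

**Lemma 6.** *Suppose that $P\in C^{s-}$ and $\Lambda u\in L^p$, where $s>0$ and $1\le p\le\infty$. Then $\|\Delta_j\Lambda u\|_p=O(2^{-\sigma j})$ for every $\sigma<s$.*

*Proof.* Put $v=\Lambda u$, so that $\hat v(0)=0$ and $\widehat{u'}(\nu)=i\operatorname{sgn}(\nu)\hat v(\nu)$. Equations (4) and (7) say that $Pv=-Pr$ and $Pu'=u'$. For $n>0$, their $n$-th Fourier coefficients read
$$\sum_\nu\hat P(n-\nu)\hat v(\nu)=-\widehat{Pr}(n),\qquad \sum_\nu\operatorname{sgn}(\nu)\hat P(n-\nu)\hat v(\nu)=\hat v(n).$$
Both series converge absolutely, because $P\in H^{1/2}$ and $v\in H^{-1/2}$. Subtracting gives
$$\hat v(n)=-\widehat{Pr}(n)-2\sum_{\nu>0}\hat P(n+\nu)\hat v(-\nu)\qquad(n>0). \tag{13}$$

If $n\in I_j$, $\nu>0$ and $n+\nu\in I_l$, then $l\ge j$ and $\nu<2^{l+1}$. Hence (13) can be written as
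$$\Delta_jv=-\Delta_j(Pr)-2\sum_{l\ge j}\Delta_j\big((\Delta_lP)V_l\big),\qquad V_l(x)=\sum_{0<\nu<2^{l+1}}\hat v(-\nu)e^{-i\nu x}.$$

Fix $0<\sigma<s$. By (F2), $\|V_l\|_p\le C(l+1)\|v\|_p$. Apply (F4) to $P$ and $Pr$, and (F2) to the outer projection $\Delta_j$ in the sum. With constants depending on $\sigma$ and $\|v\|_p$, we get
$$\|\Delta_jv\|_p\le C2^{-\sigma j}+C(j+1)\sum_{l\ge j}(l+1)2^{-\sigma l}\le C(j+1)^22^{-\sigma j}.$$
Since $\sigma<s$ is arbitrary, the factor $(j+1)^2$ can be absorbed. ∎

**Proof of the Theorem.** By Proposition 5 and (3), $P\in C^{\frac18-}$. By (6), $\Lambda u\in L^1$.

Suppose that $\Lambda u\in L^p$, and let $\frac1q=\frac1p-\frac19\ge0$. Since $\frac19<\frac18$, Lemma 6 and (F3) give $\sum_j\|\Delta_j\Lambda u\|_q<\infty$. Hence
$$\Lambda u=2\operatorname{Re}\sum_j\Delta_j\Lambda u\in L^q .$$
Starting from $p=1$, nine such steps give $\Lambda u\in L^\infty$.

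Now suppose that $u\in C^{s-}$ with $0<s\le k-1$. Since $P$ is a $C^{k-1}$ function of $u$, the chain rule gives $P\in C^{s-}$. We have $\Delta_ju'=i\Delta_j\Lambda u$, so Lemma 6 with $p=\infty$ and (F4) give $u'\in C^{s-}$. That is,
$$u\in C^{s-}\ \Longrightarrow\ u\in C^{(s+1)-}\qquad(0<s\le k-1).$$
Apply this with $s=\frac18$, and then with $s=1,2,\dots,k-1$. We obtain $u\in C^{k-}$ on the chosen component of $\partial S$. The component was arbitrary, so $u\in C^{k-1,\delta}(\partial S,N)$ for every $0<\delta<1$. ∎
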